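\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}} \def\Sp{{\mathbb S}^3} \def\BB{{\mathbb B}} \def\Bb{{\mathbf B}}
\def\Cg{{\mathcal C}} \def\Dg{{\mathcal D}} \def\Gg{{\mathcal G}}
\def\Kg{{\mathcal K}} \def\Ng{{\mathcal N}} \def\Zg{{\mathcal Z}}
\def\lam{\lambda} \def\ph{\varphi} \def\ep{\varepsilon} \def\W{\Omega} \def\w{\omega}
\def\la{\langle} \def\ra{\rangle} \def\ax{\langle x\rangle} \def\les{\lesssim}

\begin{document}
\title[Wave operators in $\R^4$ under optimal decay]
{The $L^p$-boundedness of wave operators in four dimensions under optimal decay of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

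\begin{abstract}
Let $H=-\Delta+V$ on $\R^4$ with $V(x)=O(|x|^{-\delta})$, $\delta>2$. For every $1\le p\le\infty$ such that $\delta>1+3|1/p-1/2|$ we decide whether the low energy parts of the wave operators are bounded in $L^p$. If $H$ has a threshold resonance, they are bounded exactly when $1<p\le2$. Otherwise they are bounded exactly when all zero energy eigenfunctions belong to $L^{p'}$. The inequality for $\delta$ is optimal, and equality cannot be allowed. In particular $\delta>5/2$ is the sharp condition for the whole range of $p$, where $\delta>8$ or $\delta>10$ was previously required. For $1<p<\infty$ we also find the critical H\"older exponent of $V$ for the high energy parts.
\end{abstract}
\maketitle

\section{Introduction and theorems}

Let $H_0=-\Delta$ and $H=-\Delta+V$ on $\R^4$, where $V$ is real and, for some $2<q<\infty$ and $\delta>2$,
\begin{equation}\label{V}
\|V\|_{L^q(\{y:|y-x|\le1\})}\le C\ax^{-\delta},\qquad x\in\R^4 .
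\end{equation}
Then $H$ has finitely many non-positive eigenvalues, no positive ones \cite{IJ} and no singular continuous spectrum, and the wave operators $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are complete \cite{Ag}. Because $f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$, bounds for $W_\pm$ in $L^p$ transfer estimates from $H_0$ to $H$. By boundedness in $L^p$ we mean an estimate $\|Tu\|_p\le C\|u\|_p$ for $u\in L^2\cap L^p$.

Fix an even $\chi\in C_0^\infty(\R)$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $a>0$ put $\chi_{\le a}=\chi(\cdot/a)$, and define the low and high energy parts by $W_{\pm,\le a}=W_\pm\chi_{\le a}(|D|)$ and $W_{\pm,\ge a}=W_\pm-W_{\pm,\le a}$.

\begin{definition}
$\Zg$ is the space of bounded solutions of $(-\Delta+V)\psi=0$ which tend to $0$ at infinity. $H$ is \emph{regular at zero} if $\Zg=\{0\}$, and it \emph{has a resonance} if $\Zg\not\subset L^2$.
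\end{definition}

For rapidly decaying $V$ the behaviour of $W_{\pm,\le a}$ is known. The regular case is due to Yajima \cite{Ya1,Ya2}. Bounds in the presence of a zero eigenvalue were obtained by Jensen--Yajima \cite{JY}, Goldberg--Green \cite{GG} and Erdo\u gan--Green--LaMaster \cite{EGL}. Yajima \cite{Ya3} treated all types of threshold and found that a resonance gives boundedness for $1<p\le2$ and unboundedness for $p>2$. He assumes $\ax^kV\in L^1\cap L^4$ with $k=3$, $3+\ep$ or $4+\ep$ according to the type. This implies \eqref{V} with $\delta=3$, and for power decay it means $\delta>7$ or $\delta>8$. The remaining exponents $p=1,4,\infty$ were recently settled by Cheng--Miao--Yao \cite{CMY} for $|V|\le C\ax^{-\delta}$, with $\delta>10$ in the resonant case and $\delta>8$ in the eigenvalue case.

We determine how much decay is really needed. Throughout,
\[
s=\Bigl|\frac1p-\frac12\Bigr|,\qquad \delta(p)=1+3s,\qquad \frac1p+\frac1{p'}=1 .
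\]

\begin{theorem}\label{main}
Let $1\le p\le\infty$ and $a>0$. Assume \eqref{V} with $\delta>\max(2,\delta(p))$.
\begin{enumerate}
\item If $H$ has no resonance, $W_{\pm,\le a}$ are bounded in $L^p$ if and only if $\Zg\subset L^{p'}$. In particular they are bounded if $H$ is regular at zero.
\item If $H$ has a resonance, $W_{\pm,\le a}$ are bounded in $L^p$ if and only if $1<p\le2$.
\end{enumerate}
\end{theorem}

Thus $\delta>2$ suffices for $6/5\le p\le6$, and $\delta>5/2$ for all $p$. By Lemma \ref{Z} below, the condition $\Zg\subset L^{p'}$ in (1) always holds for $p<4$. For $4\le p<\infty$ (resp.\ $p=\infty$) it says that $\int hV\psi\,dx=0$ for all $\psi\in\Zg$ and all harmonic polynomials $h$ of degree at most $1$ (resp.\ $2$). These are the conditions of \cite{GG,Ya3,CMY}. What is new is their validity down to $\delta(p)$, and the fact that one can go no further.

\begin{theorem}\label{sharp}
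Let $a>0$ and $\delta(p)>2$. There is a real $V_0\in C^\infty(\R^4)$, with $\partial^\alpha V_0=O(\ax^{-\delta(p)})$ for all $\alpha$, such that for every real compactly supported $V_1\in L^q$ the operators $W_{\pm,\le a}$ for $V=V_0+V_1$ are unbounded in $L^p$.
\end{theorem}

One may choose $V_1$ so that $V$ is small and $H$ is regular at zero, so this failure is unrelated to the threshold. The same number $\delta(p)$ governs the high energy parts.

\begin{theorem}\label{high}
Let $a>0$.
\begin{enumerate}
\item If $|V|\le C\ax^{-\delta}$ with $\delta>2$, then $W_{\pm,\ge a}$ are bounded in $L^p$ for $6/5<p<6$.
\item They are bounded in $L^p$ if $1<p<\infty$ and $\ax^3V$ is bounded and uniformly H\"older continuous of order $\alpha>\max(0,\delta(p)-2)$.
\item If $0\le\alpha<\delta(p)-2$, they are unbounded in $L^p$ for some real compactly supported $V\in C^\alpha$.
\end{enumerate}
\end{theorem}

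In cases (1) and (2), Theorem \ref{main} therefore holds for $W_\pm$ themselves. Statement (3) enlarges the range $p>8$, $\alpha<\frac12-\frac4p$ of the four dimensional counterexamples of Erdo\u gan--Goldberg--Green \cite{EGG} to $p>6$, $\alpha<\frac12-\frac3p$ and the dual range. We do not treat $\alpha=\delta(p)-2$, and we do not claim that the weight in (2) is optimal.

We now fix notation and describe the proof. As $W_+\bar u=\overline{W_-u}$, we consider $W_-$ only. We write $B_R=\{|x|\le R\}$, $1_R$ for its indicator function, and $\la f,g\ra=\int fg\,dx$ without conjugation. The Fourier transform is unitary. $G_0(\lam)=(H_0-\lam^2)^{-1}$ for $\operatorname{Im}\lam>0$, with boundary values on the real line, $\Gg_\lam$ is its convolution kernel, and $N_0=G_0(0)$. Put
\[
E_\lam f(x)=\int_{\Sp}e^{i\lam\w x}f(\w)d\w,\qquad
\Pi(\lam)u=\frac{G_0(\lam)-G_0(-\lam)}{i\pi}u=\frac{\lam^2}{4\pi^2}E_\lam(\hat u(\lam\,\cdot)).
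\]
Let $\ph(\lam)=\chi(\lam)-\chi(2\lam)\ge0$. For an operator valued function $A(\lam)$ define
\[
\W(A)u=\int_0^\infty G_0(\lam)A(\lam)\Pi(\lam)u\,\ph(\lam)\lam\,d\lam .
\]
The stationary representation of $W_-$ (\cite{Ag}) reads
\[
W_-\ph(|D|)=\ph(|D|)-\W(\Ng_V),\qquad \Ng_V(\lam)=V(1+G_0(\lam)V)^{-1}.
\]
For $\mu\in2^{\mathbb Z}$ let $V_\mu(x)=\mu^{-2}V(x/\mu)$ and $\W_\mu=\W(\Ng_{V_\mu})$. A dilation, which preserves operator norms in $L^p$, transforms $(1-W_-)\ph(|D|/\mu)$ into $\W_\mu$.

Under \eqref{V}, $\Ng_V(\lam)$ has too few derivatives for the kernel estimates of \cite{Ya3,CMY}. We therefore build up $V_\mu$ one dyadic shell at a time. After the preliminaries of \S2, we show in \S3 that a shell of radius $R$ changes $\W_\mu$ by about $R^{\delta(p)-\delta}$. For the first Born term this follows from a formula of Yajima \cite{Ya1}. For the other terms the direct estimate is too large by $R^s$, and we recover this factor by averaging in $\lam$. The shells are summed in \S4. For small $\mu$ this leaves the potential cut off at $|x|=1/\mu$, which is studied in \S5. Theorem \ref{main} is completed in \S\S6--7, and the counterexamples are in \S8.

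\section{Preliminaries}

We fix a small $\ep>0$ and then a large integer $N$. Let $\sigma=\frac12+\ep$, $I=[\frac14,4]$, and $\tilde I=\{\lam\in\mathbb C:\operatorname{dist}(\lam,I)<\frac18\}$. Let $\tilde\ph\in C_0^\infty((\frac14,4))$ equal $1$ on $[\frac12,2]$. For a scale $R\ge1$, $a\lessapprox b$ means $a\les R^{C\ep}b$. Exponents denoted by $C$ are independent of $\ep$ and $N$.

With $Q_n$ the unit cube centred at $n\in\mathbb Z^4$, define Banach spaces $X$ and $Y$ by
\[
\|f\|_X^2=\sum_n\la n\ra^{-2\sigma}\|f\|_{L^\infty(Q_n)}^2,\qquad
\|f\|_Y^2=\sum_n\la n\ra^{2\sigma}\|f\|_{L^q(Q_n)}^2 .
\]
Then $Y\subset L^{2,\sigma}=\ax^{-\sigma}L^2$, $X\subset L^{2,-\sigma}\subset Y^*$, and $1_RV\to V$ in $\Bb(X,Y)$.

\begin{lemma}\label{free}
{\rm(1)} $G_0(\lam)\in\Bb(Y,X)$ is continuous on $I$, and $\|\partial_\lam^k1_RG_0(\lam)1_R\|_{\Bb(Y,X)}\le C_kR^k$ for $R\ge1$.

{\rm(2)} $\|\Pi(\cdot)u\|_{L^2(I,X)}\les\|u\|_2$ and $\|\int_IG_0(\lam)f(\lam)d\lam\|_2\les\|f\|_{L^2(I,Y)}$.

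{\rm(3)} $1+G_0(\lam)V$ is invertible in $X$ for $\lam>0$.
\end{lemma}

\begin{proof}
Since $q>2$, interior estimates for $\Delta+\lam^2$ upgrade the limiting absorption principle and the trace theorem to locally uniform bounds and continuity for $G_0(\lam):Y\to X$ ($\operatorname{Im}\lam\ge0$, $\lam\ne0$) and $E_\lam:L^2(\Sp)\to X$ ($\lam\in\R\setminus\{0\}$). The series
\[
1_RE_{\lam+it}f=\sum_\alpha\frac{(-tx)^\alpha}{\alpha!}1_RE_\lam(\w^\alpha f)
\]
shows that $1_RE_{\lam+it}$ remains bounded for $|t|\le1/R$. By $G_0(\lam)=G_0(-\lam)+i\pi\Pi(\lam)$, the function $1_RG_0(\lam)1_R$ is holomorphic and uniformly bounded within distance $1/(8R)$ of $I$. Cauchy's estimate gives (1).

The first bound of (2) is Plancherel's theorem. The second is dual to the local smoothness estimate $\int_I\|\ax^{-\sigma}G_0(-\lam)u\|_2^2d\lam\les\|u\|_2^2$ (\cite{Ka}). Finally $G_0(\lam)V$ is compact in $X$. A nonzero solution of $f+G_0(\lam)Vf=0$ would be an eigenfunction with eigenvalue $\lam^2$ by \cite{Ag}, and there is none.
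\end{proof}

Call $a(\lam,x)$ an \emph{amplitude} if $|\partial_\lam^ka|\le C_k\ax^{-3/2}$ for all $k$, locally uniformly in $\lam>0$. Split $\Gg_\lam=\Gg^{\rm n}_\lam+\Gg^{\rm f}_\lam$ with $\Gg^{\rm n}_\lam=\chi(|x|)\Gg_\lam$, and accordingly $G_0=G^{\rm n}+G^{\rm f}$. Since $\Gg_\lam(x)=\frac{i\lam}{8\pi|x|}H_1^{(1)}(\lam|x|)$, we have $|\partial_\lam^k\Gg^{\rm n}_\lam|\les|x|^{-2}$, and each $\partial_x^\alpha\Gg_\lam^{\rm f}$ is $e^{i\lam|x|}$ times an amplitude. The convolution kernel of $\Pi(\lam)$ is $\Pi^+_\lam+\Pi^-_\lam$, where $\Pi_\lam^\pm$ is $e^{\pm i\lam|x|}$ times an amplitude. We indicate translation by $y$ with a superscript and put $\varpi_R(y)=(1+|y|/R)^{-3/2}$. As $||z-y|-|y||\le R$ on $B_R$ and $q'<2$,
\begin{equation}\label{pt}
\|1_R\partial_\lam^k(e^{-i\lam|y|}\Gg_\lam^y)\|_{Y^*}
+\|1_R\partial_\lam^k(e^{\mp i\lam|y|}\Pi_\lam^{\pm,y})\|_X\les R^k\varpi_R(y).
\end{equation}

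\begin{definition}
An \emph{$R$-block} is a function $A\in C^N(I,\Bb(X,Y))$ such that $A=1_RA1_R$. Its norm is $|A|_R=\max_{k\le N}\sup_IR^{-k}\|\partial_\lam^kA\|_{\Bb(X,Y)}$.
\end{definition}

A $T$-block is an $R$-block of no larger norm if $T\le R$, and $|AG_0A'|_R\les|A|_R|A'|_R$. The kernel of $\W(A)$ is
\[
\W(x,y)=\int\la\Gg_\lam^x,A(\lam)\Pi_\lam^y\ra\ph(\lam)\lam\,d\lam .
\]
We call $\W(\cdot,y)$ the \emph{column} and $\W(y,\cdot)$ the \emph{row} at $y$. By Lemma \ref{free}(2),
\begin{equation}\label{rc}
\|\W(\cdot,y)\|_2\les\|A\Pi^y\|_{L^2(I,Y)},\qquad
\|\W(y,\cdot)\|_2\les\|\la\Gg^y,A\,\cdot\,\ra\|_{L^2(I,X^*)} .
\end{equation}
We use the norm $\|\W\|_{[p]}=\|\W\|_{\Bb(L^p)}+\|\W\|_{\Bb(L^p,L^\infty(B_1))}$.

\begin{lemma}\label{block}
Let $|A|_R\le1$ and $\Sigma_y=\{x:||x|-|y||\le R^{1+\ep}\}$. Then
\begin{equation}\label{shell}
\int_{x\notin\Sigma_y}\bigl(|\W(x,y)|+|\W(y,x)|\bigr)dx\les1,\qquad
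|\Sigma_y|^{1/2}\lessapprox R^2\varpi_R(y)^{-1}.
\end{equation}
Moreover $\|\W(A)\|_{[p]}\lessapprox R^{4s}$ for all $p$, and $\|\W(A)u\|_{L^\infty(B_1)}\les\|u\|_p$ for $p\le2$.
\end{lemma}

\begin{proof}
Put $t=(|x|-|y|)/R$. By \eqref{pt} and $N$ integrations by parts,
\[
|\W(x,y)|+|\W(y,x)|\les\varpi_R(x)\varpi_R(y)\la t\ra^{-N}\les\varpi_R(x)^2\la t\ra^{3/2-N}.
\]
Since $\varpi_R(x)^2|x|^3\le R^3$, this gives \eqref{shell} for large $N$. Lemma \ref{free} gives $\|\W(A)\|_{[2]}\les1$. The last assertion follows because $\|\tilde\ph(|D|)u\|_2\les\|u\|_p$ for $p\le2$. By \eqref{pt}--\eqref{shell}, rows and columns have $L^1$ norm $\lessapprox R^2$. Interpolation finishes the proof.
\end{proof}

Let $\zeta$ be smooth, $\zeta=0$ on $B_{1/2}$ and $\zeta=1$ outside $B_{3/4}$, and let $\zeta_4=\zeta(\cdot/4)$. As $G_0(\lam)(-\Delta-\lam^2)=1$ on compactly supported distributions,
\begin{equation}\label{cut}
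\zeta G_0\rho=G_0\bigl(\zeta\rho-[\Delta,\zeta]G_0\rho\bigr)
\end{equation}
for compactly supported $\rho$, and likewise for $\zeta_4$. Take a nonzero radial $0\le\zeta_0\in C_0^\infty(B_{1/8})$. Solutions of $(\Delta+\lam^2)f=0$, $\lam\in I$, have the mean value property
\begin{equation}\label{mean}
f=c(\lam)\,\zeta_0*f,\qquad c(\lam)^{-1}=\int\zeta_0(z)\cos(\lam z_1)dz>0 .
\end{equation}
Let $\Cg=L^\infty(B_1)\cap C^3(B_{1/2})$.

\begin{lemma}\label{local}
{\rm(1)} Let $Z(\lam)\in\Bb(\Cg,L^p)$ be holomorphic on $\tilde I$ with norm at most $1$. Let $J\in C(I,\Bb(X))$ be such that $(\Delta+\lam^2)J(\lam)\Pi(\lam)u=0$ for $|x|<1$ and $\|\int J\Pi u\,\ph\lam\,d\lam\|_{L^\infty(B_1)}\le M\|u\|_p$ for all $u$. Then $\|\int ZJ\Pi u\,\ph\lam\,d\lam\|_p\les M\|u\|_p$. For $J=1$ one can take $M\les1$.

{\rm(2)} Let $Z(\lam)f=G_0(\lam)\rho$, where $\rho=\rho(\lam,f)$ is a finite measure on $B_1$. Suppose that $Z(\lam)\in\Bb(\Cg,L^p(B_4))$ is holomorphic on $\tilde I$ with norm at most $1$. Then $\int Z\Pi\,\ph\lam\,d\lam$ has norm $\les1$ in $L^p$, and $\zeta_4\int Z\Pi\,\ph\lam\,d\lam$ has norm $\les1$ in every $L^r$, $1\le r\le\infty$.
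\end{lemma}

\begin{proof}
The operator $\Theta(\lam)f=\zeta f+(1-\zeta)c(\lam)\zeta_0*f$ maps $L^\infty(B_1)$ to $\Cg$, is smooth in $\lam$, and fixes solutions of $(\Delta+\lam^2)f=0$. So we may replace $Z$ by $Z\Theta$.

(1) Write $\tilde\ph Z\Theta=\int e^{it\lam}Z_t\,dt$, where $\|Z_t\|_{\Bb(L^\infty(B_1),L^p)}\les\la t\ra^{-N}$. On the support of $\ph$ we have $e^{it\lam}\Pi(\lam)u=\Pi(\lam)u_t$, where $u_t=e^{it|D|}\tilde\ph(|D|)u$ and $\|u_t\|_p\les\la t\ra^3\|u\|_p$. Apply the hypothesis to $u_t$ and integrate in $t$.

(2) Part (1) applies to $(1-\zeta_4)Z$. By \eqref{cut}, $\zeta_4Z\Theta=G_0A$ with $A=-[\Delta,\zeta_4]Z\Theta$. Interior estimates and Cauchy's estimate give $|A|_4\les1$, and Lemma \ref{block} applies.
\end{proof}

\section{Integral operators produced by one shell}

\begin{proposition}\label{key}
Let $U$ be supported in $\{R/2\le|z|\le R\}$ with $\sup_n\|U\|_{L^q(Q_n)}\le R^{-1}$. Let $A_i$ be $T_i$-blocks with $|A_i|_{T_i}\le1$ and $1\le T_i\le R$, $i=1,2$. Let $(A,T)$ be one of
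\[
(U,1),\quad(A_1G_0U,T_1),\quad(UG_0A_2,T_2),\quad(A_1G_0UG_0A_2,T_1T_2).
\]
Then $\|\W(A)\|_{[p]}\lessapprox(RT)^{3s}$ for $1\le p\le\infty$.
\end{proposition}

We need two lemmas. In both we assume only that $U$ is supported in $B_{2R}$ and that $\sup_n\|U\|_{L^q(Q_n)}\les R^{-1}$. In particular $\|U\|_2\les R$.

\begin{lemma}\label{ave}
Let $a$ be an amplitude and
\[
k_\pm(\lam,w,y)=\int\Gg_\lam^{\rm f}(w-z)U(z)e^{\pm i\lam|z-y|}a(\lam,z-y)\,dz .
\]
If $Q_n$ meets $B_R$, then
\[
\Bigl\|\sup_{w\in Q_n}|k_+|\Bigr\|_{L^2(I)}\les R^{-1/2}\varpi_R(y),\qquad
\Bigl\|\sup_{w\in Q_n}|k_-|\Bigr\|_{L^2(I)}\les\frac{\la n-y\ra^{-1/2}}{1+|y|/R}.
\]
\end{lemma}

\begin{proof}
The derivatives $\partial_w^\alpha k_\pm$ have the same form as $k_\pm$. By Sobolev's inequality on $Q_n$ it thus suffices to treat a fixed $w\ne y$. Put $r_1=|z-w|$, $r_2=|z-y|$, $d=|w-y|$ and $\ell=1+d/R\approx1+|y|/R$. Multiply $k_\pm$ by a cutoff in $\lam$ equal to $1$ on $I$. Its Fourier transform in $\lam$ is then bounded at $t$ by
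\[
C\int\frac{|U(z)|\,dz}{\la t-(r_1\pm r_2)\ra^2\la r_1\ra^{3/2}\la r_2\ra^{3/2}}
\les R^{-1}(\la\cdot\ra^{-2}*\nu_\pm)(t),
\]
where $\nu_\pm$ is the image of the measure $1_{4R}(r_1r_2)^{-3/2}dz$ under $r_1\pm r_2$. Here we used that the denominator is essentially constant on unit cubes.

Let $\varrho\le\min(r_1,r_2)$ be the distance from $z$ to the line through $w$ and $y$. After integration over the rotations about this line, $dz$ becomes $4\pi d^{-1}\varrho\,r_1r_2\,dr_1dr_2$. We have $r_1\les R$ and $\max(r_1,r_2)\ge d/2$, so $\varrho(r_1r_2)^{-1/2}\les\ell^{-1/2}$. Our measure is therefore at most $Cd^{-1}\ell^{-1/2}dr_1dr_2$ on the set $\{r_1\les R,\ |r_1-r_2|\le d\le r_1+r_2\}$. It follows that
\[
\|\nu_\pm\|_1\les R\ell^{-3/2},\qquad\|\nu_+\|_\infty\les\ell^{-3/2},\qquad\|\nu_-\|_\infty\les Rd^{-1}\ell^{-1/2}.
\]
Now use Plancherel's theorem and $\|\la\cdot\ra^{-2}*\nu\|_2^2\les\|\nu\|_1\min(\|\nu\|_1,\|\nu\|_\infty)$.
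\end{proof}

\begin{lemma}\label{born}
Let $F(x,\xi)=G_0(|\xi|)(Ue^{i\xi\cdot})(x)$. Then
\[
\|\W(U)\|_{\Bb(L^p)}\les R^{3/2}\quad(1\le p\le\infty),\qquad
\|\tilde\ph(|\xi|)F(0,\xi)\|_{H^2(\R^4)}\les R^{3/2}.
\]
If also $\|\nabla U\|_2\les\theta R$ with $\theta\ge R^{-1}$, the first bound holds with $\theta^{1/2}R^{3/2}$.
\end{lemma}

\begin{proof}
We have $\W(U)u(x)=(2\pi)^{-2}\int F(x,\xi)\ph(|\xi|)\hat u(\xi)d\xi$. Split $U=U^\flat+U^\sharp$ with $U^\flat=\chi_{\le12}(|D|)U$, and $F=F^\flat+F^\sharp$ accordingly.

For $|\xi|\in I$ the spectrum of $U^\sharp e^{i\xi\cdot}$ lies in $|k|\ge8$. There we may replace $\Gg_{|\xi|}$ by a kernel which, with its $\xi$-derivatives, is $O(|z|^{-2}\la z\ra^{-M})$ for all $M$. Hence all $\xi$-derivatives of $e^{-ix\xi}F^\sharp$ are $O(R^{-1})$ uniformly in $x$, and $U^\sharp$ contributes $O(R^{-1})$ to both norms.

For $U^\flat$ we use the formula of \cite{Ya1}. Insert
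\[
\frac1{|\xi+\rho\w|^2-|\xi|^2-i0}=\frac i\rho\int_0^\infty e^{-it(\rho+2\w\xi)}dt
\]
in the Fourier integral for $F^\flat$ to get
\begin{gather*}
F^\flat(x,\xi)=\int_{\Sp}\int_0^\infty K(x\w-t,\w)e^{i(x-2t\w)\xi}\,dt\,d\w,\\
K(r,\w)=\frac i{4\pi^2}\int_0^\infty e^{ir\rho}\widehat{U^\flat}(\rho\w)\rho^2d\rho .
\end{gather*}
With $r=x\w-t$ we have $x-2t\w=x-2(x\w)\w+2r\w$, an isometry in $x$. Thus $\|\W(U^\flat)\|_{\Bb(L^p)}\les\|K\|_{L^1(\R\times\Sp)}$. By Plancherel's theorem in $\rho$,
\[
\|K\|_2^2\les\int_{|k|\le24}|k||\hat U|^2dk,\qquad
\|rK\|_2^2\les\int_{|k|\le24}\bigl(|k||\nabla\hat U|^2+|k|^{-1}|\hat U|^2\bigr)dk .
\]
By Hardy's inequality the last term is $\les\|U\|_2\|zU\|_2\les R^3$. Hence $\|K\|_2\les R$ and $\|rK\|_2\les R^2$. Under the additional hypothesis both bounds gain $\theta^{1/2}$, by Schwarz' inequality and $\|\nabla(zU)\|_2\les\theta R^2$. As $\|K\|_1\les R^{1/2}\|K\|_2+R^{-1/2}\|rK\|_2$, the $L^p$ bounds follow.

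Finally $F^\flat(0,\xi)=\int h(y)e^{-iy\xi}dy$ with $h(y)=\frac12|y|^{-3}K(-|y|/2,y/|y|)$. We have $\|h\|_1\le\|K\|_1\les R^{3/2}$ and $\||y|^2h\|_2\les\||r|^{1/2}K\|_2\les R^{3/2}$. Using the first bound for $|y|\le1$ and the second for $|y|\ge1$ gives the $H^2$ estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Since $|U|_R\les R^{2\ep}$, we have $|A|_R\lessapprox1$. By Lemma \ref{block} and interpolation, we may assume $R$ large and need only show that rows and columns have $L^1$ norm $\lessapprox(RT)^{3/2}$. For $A=U$ this is Lemma \ref{born}. By \eqref{shell} it holds for any row or column at $y$ whose $L^2$ norm is
\begin{equation}\label{goal}
\lessapprox R^{-1/2}T^{3/2}\varpi_R(y).
\end{equation}

(i) Let $k_-=G^{\rm f}U\Pi^{-,y}$. We claim that
\begin{align*}
\|1_{T_1}G_0UG_01_{T_2}\|_{L^2(I,\Bb(Y,X))}&\les R^{-1/2}(T_1T_2)^{3/2},\\
\|1_{T_2}G_0U\Gg^y\|_{L^2(I,Y^*)}&\les R^{-1/2}T_2^{3/2}\varpi_R(y),\\
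\|1_{T_1}(G_0U\Pi^y-k_-)\|_{L^2(I,X)}&\les R^{-1/2}T_1^{3/2}\varpi_R(y).
\end{align*}
The terms without $\Gg^{\rm n}$ have kernels of the form $k_+$. For them use Lemma \ref{ave} and $\sum_{|n|\les T_i}\la n\ra^{-1}\les T_i^3$, together with Schwarz' inequality in the input variable in the first line. The terms with $\Gg^{\rm n}$ are $O(R^{-1})$ in the first line and $O(R^{-1}\varpi_R(y))$ in the others. Indeed, $G^{\rm n}U$ has norm $\les R^{-1}$ in $X$ and in $Y^*$, $UG^{\rm n}$ has norm $\les R^{-1}$ in $Y$, and $\|U\Gg^{{\rm n},y}\|_1\les R^{-1}\varpi_R(y)$.

By \eqref{pt} and \eqref{rc}, we obtain \eqref{goal} for the rows and columns of $A_1G_0UG_0A_2$ and for the rows of $UG_0A_2$. We also obtain it for the columns of $A_1G_0U$, apart from the term $g=\int G_0A_1k_-\,\ph\lam\,d\lam$. In the remaining cases $T$ is $T_1$ or $T_2$. Put $L=T+|y|$.

(ii) \emph{The term $g$.} By Lemma \ref{ave},
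\[
\|g\|_2\les\|1_Tk_-\|_{L^2(I,X)}\les T^{3/2}L^{-1/2}(1+|y|/R)^{-1}.
\]
This is \eqref{goal} if $|y|\ge R$. Let $|y|\le R$. The phase $|w-z|-|z-y|$ of $k_-$ is at most $L$ in modulus for $w\in B_T$, so $\|1_T\partial_\lam^jk_-\|_X\les R^CL^j$. Integration by parts gives $|g(x)|\les R^C(L/|x|)^N$. Hence the $L^1$ norm of $g$ outside $B_{R^\ep L}$ is $O(1)$, and
\[
\|g\|_1\lessapprox1+L^2T^{3/2}L^{-1/2}\les(RT)^{3/2}.
\]

(iii) The columns of $UG_0A_2$ and the rows of $A_1G_0U$ have $L^2$ norm $\lessapprox\varpi_T(y)=(T/L)^{3/2}$ by \eqref{pt} and \eqref{rc}. This implies \eqref{goal} if $L\ge R^{1/2}$. From now on let $L\le R^{1/2}$.

(iv) \emph{Columns of $UG_0A_2$.} The function $f(\lam)=A_2\Pi^y_\lam$ is supported in $B_T$ and $\|\partial_\lam^jf\|_1\les R^{1+j/2}$. We have
\[
\W(x,y)=\iint U(z)\int\Gg_\lam(x-z)\Gg_\lam(z-w)f(\lam,w)\ph(\lam)\lam\,d\lam\,dw\,dz .
\]
The phase satisfies $|x-z|+|z-w|\gtrsim R+|x|$, because $|z|\ge R/2$ and $|w|\le R^{1/2}$. Thus $|\W(x,y)|\les R^{C+N/2}(R+|x|)^{-N}$, whose integral in $x$ is $O(1)$.

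(v) \emph{Rows of $A_1G_0U$.} The row at $y$ is a constant times the Fourier transform of
\[
m(\xi)=\ph(|\xi|)\la\Gg_{|\xi|}^y,A_1(|\xi|)F(\cdot,\xi)\ra .
\]
As $\|\ax^{-2}\|_{L^2(\Sigma_y)}\lessapprox1$, it suffices by \eqref{shell} to prove $\|m\|_{H^2}\lessapprox(RT)^{3/2}$.

Let $|w|\le T+3$ and $F_w(\xi)=\tilde\ph(|\xi|)F(w,\xi)$. The trace theorem gives $\|F_w\|_2\les\|U\Gg^w\|_{L^2(I,L^{2,\sigma})}\les R^\ep$. Lemma \ref{born} for $U(w+\cdot)$ gives $\|e^{-iw\xi}F_w\|_{H^2}\les R^{3/2}$. Interpolating and using $|w|\les R^{1/2}$, we get $\|F_w\|_{H^j}\lessapprox R^{3j/4}$ for $j=0,1,2$.

Since $(\Delta_w+|\xi|^2)F=0$ for $|w|<R/2$, \eqref{mean} bounds suprema in $w$ over unit cubes by local $L^2$ norms. Hence
\[
\|1_T\partial_\xi^\alpha(\tilde\ph F)\|_{L^2(\R^4_\xi,X)}\lessapprox T^{3/2}R^{3|\alpha|/4},\qquad|\alpha|\le2 .
\]
The $j$-th $\lam$-derivative of the functional $\la\Gg_\lam^y,A_1(\lam)\,\cdot\,\ra$ on $X$ has norm $\les L^j\le R^{j/2}$. Leibniz' rule gives the required bound for $m$.
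\end{proof}

\section{Summation of shells. Intermediate and high energy}

\begin{proposition}\label{tail}
Let $\delta_1>\delta(p)$ and let $\ep$ be small in terms of $\delta_1-\delta(p)$. Let $\tau$ be an $R_0$-block, and let $U$ vanish on $B_{R_0}$ with $\|U\|_{L^q(Q_n)}\le\eta\la n\ra^{-\delta_1}$. Put $R_j=2^jR_0$, $U_{\le j}=1_{R_j}U$ and $J_0=1-G_0\tau$. Suppose that
\[
\eta,\quad|\tau|_{R_0},\quad\|(1+J_0G_0U_{\le j})^{-1}\|_{\Bb(X)}\qquad(\lam\in I,\ j\le\infty)
\]
are at most $M$. Then $S=U(1+J_0G_0U)^{-1}J_0$ satisfies
\[
\|\W(S)\|_{[p]}+\|\W((1-\tau G_0)S)\|_{[p]}\le C(M,R_0)\,\eta .
\]
\end{proposition}

\begin{proof}
Let $U_j=U_{\le j}-U_{\le j-1}$ and
\[
J_j=(1+J_0G_0U_{\le j})^{-1}J_0,\qquad S_j=U_{\le j}J_j,\qquad\Ng_j=\tau+(1-\tau G_0)S_j .
\]
Then $J_j=1-G_0\Ng_j$ and $J_j-J_{j-1}=-J_{j-1}G_0U_jJ_j$. Consequently
\begin{equation}\label{tele}
\begin{aligned}
S_j-S_{j-1}&=(1-S_{j-1}G_0)U_j(1-G_0\Ng_j),\\
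\Ng_j-\Ng_{j-1}&=(1-\Ng_{j-1}G_0)U_j(1-G_0\Ng_j).
\end{aligned}
\end{equation}
We have $S_j=U_{\le j}(1+1_{R_j}J_0G_0U_{\le j})^{-1}1_{R_j}J_0$, and the inverse is bounded by $M$ on $1_{R_j}X$. By Lemma \ref{free}(1) and Leibniz' rule, $S_j$ and $\Ng_j$ are $R_j$-blocks with uniformly bounded norms. So the differences \eqref{tele} are $R_j$-blocks of norm $\les\eta R_j^{1-\delta_1+2\ep}$.

On the right of \eqref{tele}, write $S_{j-1}$, $\Ng_{j-1}$ and $\Ng_j$ as telescoping sums of these differences, starting from $S_0=0$ and $\Ng_0=\tau$. Proposition \ref{key} applies to every resulting term, with $U_j$ divided by $C\eta R_j^{1-\delta_1}$. Hence each difference $A$ in \eqref{tele} satisfies
\[
\|\W(A)\|_{[p]}\les\eta R_j^{1-\delta_1+3s+C\ep}\Bigl(1+\sum_iR_i^{1-\delta_1+3s+2\ep}\Bigr)^2 .
\]
This is summable in $j$, and $S_j\to S$ in $\Bb(X,Y)$ uniformly on $I$.
\end{proof}

If $V=V'+U$ and $1+G_0V'$ is invertible, the resolvent equation gives
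\begin{equation}\label{split}
\Ng_V=\Ng_{V'}+(1-\Ng_{V'}G_0)S,
\end{equation}
where $S$ is formed with $\tau=\Ng_{V'}$.

\begin{theorem}\label{mid}
Under the assumptions of Theorem \ref{main}, every $\W_\mu$ is bounded in $L^p$.
\end{theorem}

\begin{proof}
As $V_\mu$ satisfies \eqref{V}, we may take $\mu=1$. By Lemma \ref{free} there is $R_0$ such that $(1+G_01_RV)^{-1}$ is bounded uniformly in $R_0\le R\le\infty$ and $\lam\in I$. Take $V'=1_{R_0}V$ and $\tau=\Ng_{V'}$. Then $1+J_0G_0U_{\le j}=(1+G_0V')^{-1}(1+G_01_{R_j}V)$. Apply \eqref{split}, Lemma \ref{block} and Proposition \ref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high} (1) and (2)]
By Theorem \ref{mid} it suffices to show that $\|\W_\mu\|_{\Bb(L^p)}$ decays like a power of $\mu$ as $\mu\to\infty$. If $|V|\les\ax^{-\delta}$, then
\begin{equation}\label{hi}
|V_\mu(x)|\les\mu^{\gamma-2}\ax^{-\gamma},\qquad0\le\gamma\le\delta,\ \mu\ge1 .
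\end{equation}
We use \eqref{split} for $V_\mu$ with $R_0=1$, $V'=1_1V_\mu$ and $\tau=\Ng_{V'}$. For large $\mu$ all inverses are Neumann series, and $|\tau|_1\les\mu^{-2}$. If $6/5<p<6$ we choose $\delta(p)<\delta_1<2$, and Proposition \ref{tail} gives $\|\W_\mu\|_{\Bb(L^p)}\les\mu^{\delta_1-2}$. This proves (1).

In (2) we may assume $\frac13\le s<\frac12$ and $3s-1<\alpha<s$. By \eqref{hi} with $\gamma=2\sigma$, $|\Ng_j|_{R_j}\les\mu^{2\ep-1}$. Now take $1+4s<\gamma<3$. By \eqref{tele},
\[
|\Ng_j-\Ng_{j-1}-U_j|_{R_j}\les\mu^{\gamma-3+2\ep}R_j^{1-\gamma+2\ep}.
\]
So Lemma \ref{block} gives $\|\W_\mu-\W(V_\mu)\|_{\Bb(L^p)}\les\mu^{\gamma-3+2\ep}$.

Using a dyadic partition of unity and differences of mollifiers, write $V=\sum V^{r,\nu}$ over dyadic $r,\nu\ge1$. Here $V^{r,\nu}$ is supported in $B_{Cr}$ and $|V^{r,\nu}|+\nu^{-1}|\nabla V^{r,\nu}|\les r^{-3}\nu^{-\alpha}$. Apply Lemma \ref{born} to $\mu r^2\nu^\alpha V_\mu^{r,\nu}$ with $R=C\mu r$ and $\theta=\nu/\mu$, and interpolate with the $L^2$ bound. This gives
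\[
\|\W(V_\mu)\|_{\Bb(L^p)}\les\sum_{r,\nu}\frac{(\mu r)^{3s+C\ep}}{\mu r^2\nu^\alpha}\min(1,\nu/\mu)^s\les\mu^{3s-1-\alpha+C\ep}.\qedhere
\]
\end{proof}

\section{Generalities for small energy}

In \S\S5--7 we work under the assumptions of Theorem \ref{main}. We may assume $\delta<3$. Put $\kappa=\delta-2$ and $\beta=\kappa/2$. Then
\begin{equation}\label{N0}
N_0(|V|\la\cdot\ra^t)(x)\les\ax^{t-\kappa},\qquad0\le t<\kappa .
\end{equation}
Thus $\Kg_0=N_0V$ is compact in $L^\infty$. By Liouville's theorem $\Zg=\operatorname{Ker}(1+\Kg_0)$, which is finite dimensional. Let $\Zg_k=\{\psi\in\Zg:\psi=O(|x|^{-2-k})\}$.

\begin{lemma}\label{Z}
We have $\Zg=\Zg_0$. For $k\ge1$, $\psi\in\Zg$ lies in $\Zg_k$ if and only if $\int hV\psi\,dx=0$ for all harmonic polynomials $h$ of degree less than $k$; each degree gives convergent integrals once the lower ones vanish. If $\psi\in\Zg_k\setminus\Zg_{k+1}$, then $\psi\in L^r$ exactly when $(2+k)r>4$.
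\end{lemma}

\begin{proof}
Suppose $\psi=O(|x|^{-\gamma})$, and let $0<t\le\gamma+\kappa$ be a non-integer. In $\psi=-N_0V\psi$, expand $|x-y|^{-2}$ in zonal harmonics for $|y|<|x|/2$ and estimate the rest directly. We get
\[
\psi(x)=\sum_{0\le l<t-2}|x|^{-2-l}Y_l(x/|x|)+O(|x|^{-t}).
\]
Here $Y_l$ is a spherical harmonic of degree $l$, which vanishes exactly when $V\psi$ annihilates the homogeneous harmonic polynomials of degree $l$. Starting from $\gamma=0$ and iterating, we reach $\gamma=2$. If $\psi\in\Zg_k$, we obtain $\psi=|x|^{-2-k}Y_k+O(|x|^{-2-k-\kappa})$. If moreover $Y_k=0$, iteration gives $\psi\in\Zg_{k+1}$.
\end{proof}

Put $m(\psi)=\int V\psi\,dx$, so that $\operatorname{Ker}H=\Zg_1=\operatorname{Ker}m$. The form $-\la V\psi,\psi\ra=\la V\psi,N_0V\psi\ra$ is positive on the nonzero real elements of $\Zg$. Hence there is a projection $P$ of $L^\infty$ onto $\Zg$ with $\la V\psi,Pf\ra=\la V\psi,f\ra$ for all $\psi\in\Zg$. Since $\la V\psi,(1+\Kg_0)f\ra=0$, the operator $1+\Kg_0+P$ is injective. It therefore has a bounded inverse $\Dg_0$.

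Now let $\mu$ be small, $\lam\in\mu\tilde I$, $\BB=B_{1/\mu}$ and $V_c=1_\BB V$. The series for the Hankel function gives, for $|x|\le10/\mu$, the bounds $|\Gg_\lam|+|x||\nabla\Gg_\lam|\les|x|^{-2}$ and
\begin{equation}\label{exp}
\Gg_\lam(x)-\frac1{4\pi^2|x|^2}=-\frac{\lam^2}{8\pi^2}\bigl(\log(\lam|x|)+c_0\bigr)+O(\mu^{2+\beta}|x|^\beta).
\end{equation}
This is $O(\mu^t|x|^{t-2})$ for $0\le t<2$. Hence
\begin{equation}\label{close}
\|G_0(\lam)V_ch-N_0Vh\|_{L^\infty(4\BB)}\les\mu^\beta\|h\|_\infty .
\end{equation}
So $\Kg=1_\BB G_0(\lam)V_c$ and $\Dg=(1+\Kg+P)^{-1}$ differ from $\Kg_0$ and $\Dg_0$ by $O(\mu^\beta)$ in $\Bb(L^\infty)$. For $\psi\in\Zg$ define
\[
\tilde e[\psi]=\psi+G_0(\lam)V_c\psi\ \text{ on }4\BB,\qquad e[\psi]=(1+\Kg)\psi .
\]
Thus $e[\psi]$ equals $\tilde e[\psi]$ on $\BB$ and $\psi$ outside $\BB$.

\begin{lemma}\label{e}
Let $\psi\in\Zg_k$ and $\|\psi\|_\infty\le1$.
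\begin{enumerate}
\item If $k=0$, then $|\tilde e[\psi]|\les\mu^2|\log\mu|$ and $\|Ve[\psi]\|_1\les\mu^\kappa|\log\mu|$.
\item If $k=1$, then $|\tilde e[\psi]|\les\mu^2\ax^{-1}$ and $\|Ve[\psi]\|_1\les\mu^{1+\kappa}$. Also $\lam^{-2}e[\psi]\to-N_0\psi$ pointwise and boundedly as $\mu\to0$.
\item If $k=2$, then $\|V(e[\psi]+\lam^2N_0\psi)\|_1\les\mu^{2+\beta}$ and $\ax^\beta VN_0\psi\in L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be a cutoff at scale $1/\mu$, equal to $1$ on $5\BB$ and supported in $6\BB$. Applying $G_0(\lam)$ to $(-\Delta-\lam^2)(\theta\psi)$, we get on $4\BB$
\[
\tilde e[\psi]=-\lam^2G_0\theta\psi-G_0[\Delta,\theta]\psi-G_0(\theta-1_\BB)V\psi=-\lam^2G_0\theta\psi+O(\mu^{2+k}).
\]
In the commutator term we moved the derivative off $\psi$ by parts. The pointwise assertions in (1) and (2) follow from $|\Gg_\lam|\les|x|^{-2}$.

For $k=2$, the bound after \eqref{exp} with $t=2-\beta$ gives $\tilde e[\psi]=-\lam^2N_0\psi+O(\mu^{4-\beta})$. Moreover $|N_0\psi|\les\ax^{-2}\log(2+|x|)$. The $L^1$ bounds follow by integrating against $|V|$, inside and outside $\BB$ separately. In particular we use $\|V_c\|_1\les\mu^{\kappa-2}$.
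\end{proof}

The next lemma adapts the inversion method of Jensen--Nenciu \cite{JNe} to the truncated potential.

\begin{lemma}\label{inv}
For small $\mu$, $1+\Kg$ is invertible in $L^\infty$. If $\|f\|_\infty\le1$, then
\[
\Psi=(1+\Kg)^{-1}f=\psi+h,\qquad h=\Dg(f-e[\psi]),
\]
where $\psi\in\Zg$, $\|\psi\|_\infty\les\mu^{-2}$ and $\|h\|_\infty\les1$. The function $\psi$ is determined by
\begin{equation}\label{red}
B(\psi',\psi)=\ell(\psi'):=\la V\psi',f\ra-\la Ve[\psi'],\Dg f\ra\qquad(\psi'\in\Zg).
\end{equation}
Here $B$ is a bilinear form on $\Zg$ which satisfies
\begin{equation}\label{B}
B=\lam^2\Bigl(-\frac{\log\lam}{8\pi^2}\,m\otimes m+b+O(\mu^\beta)\Bigr),
\end{equation}
with a fixed symmetric form $b$ such that $b(\psi',\psi)=\la\psi',\psi\ra$ on $\Zg_1$.
\end{lemma}

\begin{proof}
Since $V\Kg$ is symmetric, pairing $f=(1+\Kg+P)\Dg f$ with $V\psi'$ gives $\la V\psi',\Dg f\ra=\ell(\psi')$ for every $f$. For $h=\Dg(f-e[\psi])$ we have $(1+\Kg)(\psi+h)=f-Ph$. Thus $Ph=0$ is equivalent to \eqref{red} with
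\[
B(\psi',\psi)=\la V\psi',e[\psi]\ra-\la Ve[\psi'],\Dg e[\psi]\ra .
\]
The second term is $O(\mu^{2+\beta})$ by Lemma \ref{e}(1). The first is
\[
\la V_c\psi',(G_0-N_0)V_c\psi\ra-\la V_c\psi',N_0(V-V_c)\psi\ra+\la(V-V_c)\psi',\psi\ra ,
\]
and its last two terms are $O(\mu^{2+\kappa})$. Insert \eqref{exp} and remove the truncations, using $\ax^tV\psi\in L^1$ for $t<\kappa$. This gives \eqref{B}. On $\Zg_1$, Lemma \ref{e}(2) shows that $b(\psi',\psi)=-\la V\psi',N_0\psi\ra=\la\psi',\psi\ra$, which is non-degenerate.

If $\Zg\ne\Zg_1$, choose $\psi_*$ with $m(\psi_*)=1$ and $b(\psi_*,\Zg_1)=0$, and put
\[
g(\lam)=-(8\pi^2)^{-1}\log\lam+b(\psi_*,\psi_*).
\]
With respect to $\Zg=\mathbb C\psi_*\oplus\Zg_1$,
\begin{equation}\label{Binv}
B^{-1}=\lam^{-2}\bigl(g(\lam)^{-1}\oplus(b|_{\Zg_1})^{-1}+O(\mu^\beta)\bigr).
\end{equation}
If $\Zg=\Zg_1$, the first summand is absent. So $1+\Kg$ is onto, and it is invertible because $\Kg$ is compact. As $\ell=O(1)$, we have $\|\psi\|_\infty+|\log\mu||m(\psi)|\les\mu^{-2}$. By Lemma \ref{e}, $e[\psi]$ and hence $h$ are $O(1)$.
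\end{proof}

We return to the rescaled variables. For $\lam\in\tilde I$ let $\Ng_c(\lam)=\Ng_{1_1V_\mu}(\lam)$ and $Z(\lam)=G_0(\lam)\Ng_c(\lam)$. Both are holomorphic. Given $f_0\in L^\infty(B_1)$, let $f(x)=f_0(\mu x)$, extended by zero, and let $\Psi=\psi+h$ be as in Lemma \ref{inv}. Then for $\lam\in\mu\tilde I$ and $x\in4\BB$,
\begin{equation}\label{scale}
\begin{aligned}
(\Ng_c(\lam/\mu)f_0)(\mu x)&=\mu^{-2}V_c\Psi(x),\\
(Z(\lam/\mu)f_0)(\mu x)&=\bigl(\tilde e[\psi]-\psi+G_0(\lam)V_ch\bigr)(x).
\end{aligned}
\end{equation}

\begin{proposition}\label{reduce}
For small $\mu$,
\[
\Bigl\|\W_\mu-\int Z\Pi\,\ph\lam\,d\lam\Bigr\|_{\Bb(L^p)}\les\mu^\kappa\Bigl(1+\sup_{\tilde I}\|Z\|_{\Bb(\Cg,L^p(B_1))}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\|f_0\|_\infty\le1$. By Lemma \ref{inv}, $|\Psi|\les\mu^{-2}\ax^{-2}+1$. So by \eqref{scale}, $\Ng_cf_0$ is bounded in $L^1$ and in $L^q(\{|x|\ge1/4\})$, uniformly in $\mu$. Hence $\tau=\zeta\Ng_c-[\Delta,\zeta]Z$ is a $1$-block with $|\tau|_1\les1$. By \eqref{cut}, $G_0\tau=\zeta Z$.

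The potential $U=(1-1_1)V_\mu$ satisfies $\|U\|_{L^q(Q_n)}\les\mu^\kappa\la n\ra^{-\delta}$. Thus Proposition \ref{tail} applies with $\eta=C\mu^\kappa$, the inverses being Neumann series. The operator $S=(1+UJ_0G_0)^{-1}UJ_0$ depends on $\tau$ only through $UG_0\tau=UG_0\Ng_c$. It is therefore the operator $S$ in \eqref{split}, and
\[
G_0\Ng_{V_\mu}=Z+G_0(1-\tau G_0)S-(1-\zeta)ZG_0S .
\]
Proposition \ref{tail} bounds the second term. It also gives the hypothesis of Lemma \ref{local}(1) for $J=G_0S$ with $M\les\mu^\kappa$, and that lemma bounds the third.
\end{proof}

Below we take $\|f_0\|_\Cg\le1$. If $f_k$ is the Taylor polynomial of $f$ at $0$ of degree $k\le2$, then on all of $\R^4$
\begin{equation}\label{taylor}
|f(x)-f_k(x)|\les(\mu|x|)^{k+t},\qquad0\le t\le1 .
\end{equation}
By Theorem \ref{mid}, only the sum over $\mu\le\mu_0$, with $\mu_0$ arbitrarily small, remains to be studied.

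\section{The case $H$ has no resonance at zero}

We prove Theorem \ref{main}(1). Here $\Zg=\Zg_1$.

\medskip\noindent(i) \emph{Boundedness for $p<\infty$.} Suppose $\Zg=\Zg_k$ with $k=1$ or $2$. By Lemmas \ref{Z} and \ref{e} and \eqref{taylor}, $\ell=O(\mu^k)$. So $\|\psi\|_\infty\les\mu^{k-2}$, and \eqref{scale} and \eqref{N0} give
\begin{equation}\label{Zb}
|(Zf_0)(\mu x)|\les\mu^{k-2}\ax^{-2-k}+\ax^{-\kappa},\qquad x\in4\BB .
\end{equation}
If $\Zg\subset L^{p'}$, then either $p<4$ and we take $k=1$, or we can take $k=2$. Note that $\|\la\cdot/\mu\ra^{-t}\|_{L^p(B_4)}\les\mu^t$ for $0\le t<4/p$. Hence in both cases $\|Z\|_{\Bb(\Cg,L^p(B_4))}\les\mu^c$ for some $c>0$. By Lemma \ref{local}(2) and Proposition \ref{reduce}, $\sum_{\mu\le\mu_0}\|\W_\mu\|_{\Bb(L^p)}<\infty$.

\medskip\noindent(ii) \emph{Boundedness for $p=\infty$.} Now $\Zg=\Zg_3$, so $\int x_jx_kV\psi'dx=\frac14\delta_{jk}\int|x|^2V\psi'dx$ for $\psi'\in\Zg$. From $\Dg f=f-\Dg(\Kg+P)f$, \eqref{N0} and \eqref{taylor} we get
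\[
\Dg f=f(0)\Dg_01+O(\mu^\beta\ax^\beta).
\]
Together with Lemma \ref{e}(3) this yields
\[
\ell(\psi')=\tfrac18\Delta f(0)\int|x|^2V\psi'dx+\lam^2f(0)\la VN_0\psi',\Dg_01\ra+O(\mu^{2+\beta}).
\]
By \eqref{Binv}, $\psi=f(0)\psi_1+\lam^{-2}\Delta f(0)\psi_2+O(\mu^\beta)$ with fixed $\psi_1,\psi_2\in\Zg$. Then $\tilde e[\psi]=O(\mu^2)$. By \eqref{close} and \eqref{N0}, $G_0V_ch=f(0)N_0V\Dg_01+O(\mu^\beta)$ on $4\BB$. Hence there are fixed functions $\Phi_1,\Phi_2=O(\ax^{-\kappa})$ such that, for $\lam\in\tilde I$,
\[
(1-\zeta_4)Z(\lam)f_0=f_0(0)\Phi_1(\cdot/\mu)+\lam^{-2}\Delta f_0(0)\Phi_2(\cdot/\mu)+O(\mu^\beta)\quad\text{in }L^\infty(\R^4).
\]
Lemma \ref{local}(1) applies to this error. The part $\zeta_4Z$ is controlled by (i) and the last assertion of Lemma \ref{local}(2). By \eqref{Zb}, the error in Proposition \ref{reduce} is $O(\mu^\kappa)$.

Use $\Delta\Pi(\lam)u=-\lam^2\Pi(\lam)u$ and undo the dilation. With $u_\mu=\ph(|D|/\mu)u$ we find
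\[
\|W_-u_\mu-u_\mu+u_\mu(0)(\Phi_1-\Phi_2)\|_\infty\les\mu^c\|u\|_\infty .
\]
The sums $\sum_{\nu<\mu\le\mu_0}u_\mu=(\chi_{\le\mu_0}-\chi_{\le\nu})(|D|)u$ are bounded by $C\|u\|_\infty$ uniformly in $\nu$. So $W_{-,\le a}$ is bounded in $L^\infty$.

\medskip\noindent(iii) \emph{Unboundedness.} Suppose that $\Zg\not\subset L^{p'}$ and that $W_{-,\le a}$ is bounded in $L^p$. Then $p\ge4$. Since $\delta(p')=\delta(p)$, (i) shows that $W_{-,\le a}$ is bounded in $L^{p'}$. Hence so is
\[
W_{-,\le a}W_{-,\le a}^*=f(H)-P_0 .
\]
Here $P_0$ is the orthogonal projection onto $\Zg$, and $f\in C_0^\infty(\R)$ equals $\chi_{\le a}(\sqrt t)^2$ for $t\ge0$ and vanishes at the negative eigenvalues. For $V$ in the Kato class, as here, and $f\in C_0^\infty$, the operator $f(H)$ is bounded in every $L^r$, $1\le r\le\infty$ (\cite{JNa}). Thus $\Zg=P_0C_0^\infty\subset L^{p'}$, a contradiction. \qed

\section{The case $H$ has a resonance at zero}

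We prove Theorem \ref{main}(2). The case $p=2$ is trivial. By \eqref{taylor} and Lemma \ref{e}(1), $\ell=f(0)m+O(\mu^\beta)$. So \eqref{Binv} gives
\begin{equation}\label{res}
\Psi=\frac{f(0)}{\lam^2g(\lam)}\psi_*+O(\mu^{\beta-2}\ax^{-2})+O(1).
\end{equation}

\medskip\noindent(i) \emph{$1\le p<2$.} By \eqref{scale} and \eqref{res}, for $\lam\in\tilde I$,
\[
\Ng_c(\lam)f_0=\frac{f_0(0)}{\lam^2g(\mu\lam)}\rho_\mu+O(\mu^\beta)\ \text{ in }L^1,\qquad\rho_\mu=\mu^{-4}(V_c\psi_*)(\cdot/\mu).
\]
Here $\int\rho_\mu=1+O(\mu^\kappa)$ and $\int|z|^c|\rho_\mu|dz\les\mu^c$ for $0<c\le\beta$. As $p<2$, $\Gg_\lam$ is locally in $L^p$, and $\|\Gg_\lam^z-\Gg_\lam\|_{L^p(B_4)}\les|z|^c$ for $|z|\le1$ and small $c$. Therefore
\[
Z(\lam)f_0=\frac{f_0(0)}{\lam^2g(\mu\lam)}\Gg_\lam+O(\mu^c)\quad\text{in }L^p(B_4).
\]
Apply Lemma \ref{local}(2) to the error, use Proposition \ref{reduce}, undo the dilations and sum over $\mu\le\mu_0$. For $\hat u\in C_0^\infty(\R^4\setminus\{0\})$ we find that, modulo an operator bounded in $L^p$, $-W_{-,\le\mu_0}u$ equals
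\[
\Lambda u=\int_0^\infty\Gg_\lam\cdot(\Pi(\lam)u)(0)\,\frac{\chi_{\le\mu_0}(\lam)}{\lam g(\lam)}\,d\lam .
\]
The operator defined by this integral without the factor $1/g$ is bounded in $L^p$ for $1<p<2$: it is the complex conjugate of $K^{(0,0)}_{\mu_0}$ in \cite[Lemmas 3.2, 3.3 and 3.6]{Ya3}. Since $\chi_{\le2\mu_0}/g$ is a Mikhlin multiplier, $\Lambda$ and $W_{-,\le a}$ are bounded for $1<p<2$.

For $p=1$ we test as in \cite{CMY}. Let $\hat u_\nu=(\chi_{\le2\mu_0}-\chi_{\le\nu})(|\xi|)$, so that $\|u_\nu\|_1\les1$. Then
\[
\|\Lambda u_\nu\|_1\gtrsim|\widehat{\Lambda u_\nu}(0)|
=c\Bigl|\int_0^\infty\frac{\chi_{\le\mu_0}(\lam)-\chi_{\le\nu}(\lam)}{\lam g(\lam)}d\lam\Bigr|
\gtrsim\log\log\frac1\nu
\]
as $\nu\to0$. So $W_{-,\le a}$ is unbounded in $L^1$.

\medskip\noindent(ii) \emph{$2<p\le\infty$.} If $W_{-,\le a}$ were bounded in $L^p$, the $\W_\mu$ would be uniformly bounded for small $\mu$. Take $\hat u=\tilde\ph(|\xi|)$. By \eqref{split},
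\[
\ph(|D|)u-\W_\mu u=\int(1-Z(\lam))f_\lam\,\ph(\lam)\lam\,d\lam,\qquad f_\lam=(1-G_0S)\Pi(\lam)u .
\]
Since $\|S\|_{\Bb(X,Y)}\les\mu^\kappa$, we have $f_\lam(0)=\lam^2/2+O(\mu^\kappa)$, and $\|f_\lam\|_\Cg\les1$ by \eqref{mean}. By \eqref{res}, the value of the integral at $\mu x$, $x\in\BB$, is $c\mu^{-2}|\log\mu|^{-1}(\psi_*(x)+o(1))$ with $c\ne0$, uniformly in $x$. Its $L^p$ norm is thus $\gtrsim\mu^{4/p-2}/|\log\mu|\to\infty$. This completes the proof of Theorem \ref{main}. \qed

\section{Counterexamples}

The examples scatter one plane wave coherently into a spherical wave. We detect this in the scattering matrix. Let $r=\min(p,p')$ and $\gamma=3/r'=\frac52-\delta(p)$.

\begin{lemma}\label{smat}
If $W_{-,\le a}$ (resp.\ $W_{-,\ge a}$) is bounded in $L^p$, then
\[
\lam^2|\la E_\lam f,\Ng_V(\lam)E_\lam1\ra|\le C\|f\|_{L^r(\Sp)},\qquad f\in L^2(\Sp),
\]
uniformly in $0<\lam<a$ (resp.\ $\lam>2a$).
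\end{lemma}

\begin{proof}
Let $\hat u,\hat v\in C_0^\infty$ be supported where $|\xi|$ is in the stated range. As $t\to+\infty$, the intertwining property and the formula for the free propagator give
\begin{gather*}
(W_-e^{-itH_0}u,e^{-itH_0}v)_{L^2}\to(W_+^*W_-u,v)_{L^2},\\
\|e^{-itH_0}u\|_p\|e^{-itH_0}v\|_{p'}\to\|\hat u\|_p\|\hat v\|_{p'} .
\end{gather*}
Hence $|(W_+^*W_-u,v)_{L^2}|\le C\|\hat u\|_p\|\hat v\|_{p'}$. The operator $W_+^*W_-$ acts on $\hat u(\lam\,\cdot)$ by the scattering matrix $1-i\pi(2\pi)^{-4}\lam^2E_\lam^*\Ng_V(\lam)E_\lam$, which is continuous in $\lam$.

Take for $\hat u$ and $\hat v$ the products of smooth functions $f,g$ on $\Sp$ with a radial bump function concentrating at $|\xi|=\lam$. In the limit, after replacing $g$ by $\overline{g(-\cdot)}$,
\[
\lam^2|\la E_\lam g,\Ng_V(\lam)E_\lam f\ra|\le C\|f\|_p\|g\|_{p'} .
\]
The left side is symmetric in $f$ and $g$. Set one of them equal to $1$ and use density.
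\end{proof}

Fix a nonzero $0\le\vartheta\in C_0^\infty((\frac12,1))$ and put $v_L(z)=\vartheta(|z|/L)\cos(|z|-z_1)$. Suppose that
\begin{equation}\label{far}
h(z)=|z|^{-3/2}\bigl(c_-e^{-i|z|}+e^{i|z|}h_+(z/|z|)\bigr)+h'(z),\qquad\|h'\|_{L^2(B_L)}=o(L^{1/2}),
\end{equation}
with a constant $c_-\ne0$ and $h_+\in L^2(\Sp)$. Then, with $c_1\ne0$,
\begin{equation}\label{coh}
\int e^{iz_1}v_Lh\,dz=(c_1+o(1))L^{5/2},\qquad\int|v_Lh|\,dz\les L^{5/2}.
\end{equation}
Indeed, the main terms of $2|z|^{3/2}e^{iz_1}\cos(|z|-z_1)h$ are
\[
c_-+c_-e^{2i(z_1-|z|)}+(e^{2i|z|}+e^{2iz_1})h_+ .
\]
All but the first contribute $o(L^{5/2})$, by the Riemann--Lebesgue lemma in $|z|$ and dominated convergence on $\Sp$.

Let $f_R$ be the uniform probability density on the cap $\{|\w-e_1|\le\eta_0/R\}$, where $\eta_0>0$ is a small constant. Then
\begin{equation}\label{cap}
|E_1f_R(z)-e^{iz_1}|\le\eta_0\ \text{ on }B_R,\qquad\|f_R\|_r\approx R^\gamma,\qquad\|f_R\|_2\approx R^{3/2}.
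\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
By dilation we may assume $a>1$. Let $R_n=2^{4^n}$, let $\mathcal L$ be the set of powers of $2$ in $\bigcup_{n\ge1}[R_n^{1/2},R_n]$, and put
\[
V_0=\sum_{L\in\mathcal L}L^{-\delta(p)}v_L .
\]
Let $V=V_0+V_1$ and $h=(1+G_0(1)V)^{-1}E_11=E_11-G_0(1)Vh$, so that $Vh\in L^{2,\sigma}$. By \cite{AH}, for $L\ge1$,
\[
\|E_1f\|_{L^2(B_L)}\les L^{1/2}\|f\|_2,\qquad\|G_0(1)\rho\|_{L^2(B_L)}\les L^{1/2}\|\rho\|_{L^{2,\sigma}} .
\]
The Bessel function $E_11$ has the form \eqref{far}. For $\rho\in C_0^\infty$, $G_0(1)\rho$ has this form with $c_-=0$, and by density the same holds for $\rho\in L^{2,\sigma}$. Hence $h$ satisfies \eqref{far}.

Put $\Gamma_n=\sum_{L\in\mathcal L,\,L\le R_n}L^\gamma$, so that $\Gamma_n\ge R_n^\gamma$ and $\Gamma_n\to\infty$. In $\la E_1f_{R_n},Vh\ra$, the potential $V_1$ contributes $O(1)$. The terms with $L>R_n$ have $L\ge R_n^2$ and contribute
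\[
\les R_n^{3/2}\sum_{L\ge R_n^2}L^{1-\delta(p)}\les1 .
\]
If $\eta_0$ is small, \eqref{coh} and \eqref{cap} therefore give $|\la E_1f_{R_n},Vh\ra|\gtrsim\Gamma_n$ for large $n$.

Suppose $W_{-,\le a}$ were bounded in $L^p$. By Lemma \ref{smat}, the functional $f\mapsto\la E_1f,Vh\ra$ would be given by a function in $L^{r'}(\Sp)$. Its value at $f_{R_n}$ would be $O(1)$ if $r'=\infty$. If $r'<\infty$ it would be $o(R_n^\gamma)$, because the caps shrink. Both contradict the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high} (3)]
As in \cite{GV,EGG} we use the uniform boundedness principle. On the Banach space of real $C^\alpha$ functions supported in $B_1$, consider the linear maps
\[
\ell_\lam(V)=\lam^{2-\gamma}\la E_\lam f_\lam,VE_\lam1\ra,\qquad\lam\ge1 .
\]
The functions $\lam^{-\alpha}v_\lam(\lam\,\cdot)$ are bounded in this space. By \eqref{coh} with $h=E_11$ and \eqref{cap}, $|\ell_\lam|$ takes on them values $\gtrsim\lam^{1/2-\gamma-\alpha}=\lam^{\delta(p)-2-\alpha}\to\infty$. So there is a $V$ for which $\ell_\lam(V)$ is unbounded as $\lam\to\infty$.

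For large $\lam$ we have $\|1_1G_0(\lam)1_1\|_{\Bb(L^2)}\les\lam^{-1}$, and so $\|\Ng_V(\lam)-V\|_{\Bb(L^2(B_1))}\les\lam^{-1}$. Also $|E_\lam f_\lam|\le1$ and $\|E_\lam1\|_{L^2(B_1)}\les\lam^{-3/2}$. Replacing $V$ by $\Ng_V(\lam)$ thus changes $\ell_\lam(V)$ by $O(\lam^{-1/2})$. By Lemma \ref{smat}, $W_{-,\ge a}$ is unbounded in $L^p$.
\end{proof}

\end{document}
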